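\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\ED{\tilde{\mathcal{E}}}
\newcommand\Y{\mathcal{Y}}
\newcommand\G{\mathcal{G}}
\newcommand\Ll{\mathcal{L}}
\newcommand\DD{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\p{\partial}
\newcommand\op[1]{\operatorname{#1}}

\begin{document}

\title[Invariants of Kundt spacetimes from a second-order frame]
{Differential invariants of Kundt spacetimes from a second-order frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the results of Kruglikov and Schneider on
generating and counting the rational differential invariants of general and
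degenerate Kundt spacetimes. One argument covers all dimensions $n\ge3$.
It is based on an invariant frame obtained from the Hessian of the null
coordinate.
\end{abstract}

\maketitle

\section{Introduction}

Lorentzian metrics can be compared by polynomial curvature invariants, by
the Cartan--Karlhede algorithm \cite{Kar}, or by the invariants of a
pseudogroup acting on jets \cite{KL}. The first method fails for degenerate
Kundt spacetimes \cite{CHP,CHPP}. The third was applied to Kundt waves in
\cite{KMS}, and to all general and degenerate Kundt metrics by Kruglikov and
Schneider \cite{KS}. For both classes, and in every dimension, they obtained
the following.
\begin{description}
\item[Generators]
The algebra $\A$ of rational differential invariants is generated by a
rational invariant frame, the components of the metric in it, and its
structure functions. The invariants separate generic orbits.
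\item[Count]
Generic orbits have codimension 1 in 1-jets, and dimension
$(n-1)\binom{n+k}{n-1}+k+2$ in $k$-jets for $k\ge2$.
\end{description}
In \cite{KS} the frames are built from traces of powers of the Ricci
operator, or with computer algebra for $n=3,4$, and separation of orbits
comes from the global Lie--Tresse theorem \cite{KL}. The count rests on a
normalization of 1-jets followed by a rank computation, which is omitted
there. The alternative offered is a computation in 2-jets together with
persistence of freeness \cite{OP}.

Our aim is to prove both statements without these tools. The Hessian of the
null coordinate $u$ factors as $du\cdot\eta$, and $|\eta|^2$ and $d\eta$ are
invariant. Linear algebra turns them into a frame of order two. An
infinitesimal symmetry of a jet fixes this frame, which gives the count
(Theorem \ref{Tcount}). The flows of the frame put the metric in a normal
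form whose Taylor coefficients are polynomials in the generators and their
derivatives, which gives the generation (Theorem \ref{Tgen}). Neither proof
uses curvature or prolongation formulas.

Several ingredients have earlier sources. The invariant $|\eta|^2$ is $I_1$
of \cite{KS}. On a hypersurface $u=\op{const}$, the form $\frac12\eta$ is the
rotation form of a non-expanding horizon, whose differential is a known
invariant \cite{ABL,LSW}. A rational frame is obtained from a cyclic vector
in \cite[\S3.3]{KSS}, for Carrollian structures. The recovery of a frame from
its structure functions is Cartan's, see \cite{O}, and substituting a normal
form into an invariant is the replacement principle of \cite{FO,HK}. For the
count of invariants of unconstrained metrics see \cite{MV}.

Section \ref{S2} fixes the notation and constructs the frame. Section
\ref{S3} contains the count. Section \ref{S4} proves the generation and
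derives the three-dimensional generating sets of \cite{KS}. The appendix,
which is not used in these proofs, shows that every rational invariant frame
generates $\A$, and that the Ricci traces of \cite{KS} give such frames.

\section{Setup: Kundt metrics and an invariant frame}\label{S2}

\subsection{Metrics and transformations}

Let $n\ge3$. In adapted coordinates $z=(u,x^1,\dots,x^{n-2},v)$ a Kundt metric
is
\begin{equation}\label{Kundt}
g=du\,\bigl(dv+H(u,x,v)\,du+W_i(u,x,v)\,dx^i\bigr)+h_{ij}(u,x)\,dx^idx^j,
\end{equation}
with $h$ positive definite. It is \emph{degenerate} if $(W_i)_{vv}=0$ and
$H_{vvv}=0$. Products of 1-forms are symmetric, so
$g(\p_v,\cdot)=\frac12du$. We put $\lambda=\langle\p_v\rangle$, so that
$\lambda^\perp=\ker du$.

The pseudogroup $\G$ consists of the local diffeomorphisms
\begin{equation}\label{G}
(u,x,v)\mapsto\Bigl(C(u),\,A(u,x),\,\frac{v}{C'(u)}+B(u,x)\Bigr).
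\end{equation}
Substitution shows that they preserve the shape \eqref{Kundt}, the
degeneracy conditions and $\lambda$. The corresponding vector fields are
\begin{equation}\label{g}
\xi=\gamma(u)\p_u+\alpha^i(u,x)\p_{x^i}+\bigl(\beta(u,x)-\gamma'(u)v\bigr)\p_v.
\end{equation}

\subsection{Jets and differential invariants}

Let $\E^k$ and $\ED^k$ be the spaces of $k$-jets of general and degenerate
metrics \eqref{Kundt}. The letter $\Y$ stands for either class. Since $\G$
contains the translations, we may work in the fiber $\Y^k_0$ over $z=0$.
This fiber is an open subset of an affine space. Pullback of tensors is
linear, so germs in $\G$ that fix $0$ act on it by invertible affine maps.

A \emph{rational invariant} is a $\G$-invariant rational function of the jet
variables. Fix any $k_0\ge2$. The algebra $\A$ consists of the rational
invariants that are polynomial in the jet variables of order $>k_0$.

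A \emph{rational invariant frame} is a generically independent $n$-tuple
$\nabla_1,\dots,\nabla_n$ of $\G$-invariant vector fields whose coefficients
are rational in the jet variables. They act on functions of jets by total
differentiation. Such a frame gives the invariants
\begin{equation}\label{gens}
g_{ab}=g(\nabla_a,\nabla_b),\qquad c_{ab}^d,\quad\text{where }
[\nabla_a,\nabla_b]=c_{ab}^d\nabla_d .
\end{equation}
A frame is \emph{adapted} if
\[
\nabla_n\in\lambda,\qquad \nabla_2,\dots,\nabla_{n-1}\in\lambda^\perp,\qquad
g_{1n}=\tfrac12 .
\]

Given a frame and finitely many invariants, we call these invariants and all
their iterated derivatives along the frame the \emph{derived invariants}. In
accordance with \cite{KL}, the system \emph{generates} $\A$ if every rational
invariant is a quotient of polynomials in the derived invariants, and one
fixed finite set of them suffices for the denominators of all elements of
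$\A$. By the quotient rule, a second system also generates $\A$ if the first
can be expressed rationally through it.

\subsection{The Hessian of $u$}

Since $\op{grad}u=2\p_v$, we have
\begin{equation}\label{Hess}
\op{Hess}u=\Ll_{\p_v}g=du\cdot\eta,\qquad \eta=H_v\,du+(W_i)_v\,dx^i.
\end{equation}
Moreover, $\op{Hess}C(u)=dC\cdot(\eta+d\log|C'|)$. Hence the transformation
\eqref{G} changes $\eta$ only by the closed form $d\log|C'|$, which is a
multiple of $du$. As $du$ is null and orthogonal to $\eta$, the objects
\[
\eta|_{\lambda^\perp},\qquad I=|\eta|^2=h^{ij}(W_i)_v(W_j)_v,\qquad F=d\eta
\]
are invariant. Define a skew-adjoint operator $\Phi$ and vectors $X$, $X_j$ by
\[
g(\Phi\,\cdot\,,\cdot)=F,\qquad X=\op{grad}I,\qquad X_j=\Phi^jX.
\]
They are invariant, and rational in the 2-jet of $g$.

For a degenerate metric, $I_v=0$ and $F(\p_v,\cdot)=H_{vv}\,du$. Thus
$X\in\lambda^\perp$ and $\Phi\p_v=2H_{vv}\p_v$. Being skew, $\Phi$ then
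preserves $\lambda^\perp$, so all $X_j$ lie in $\lambda^\perp$.

\subsection{The frame}

Define an invariant Zariski open set $U\subset\Y^2$ as follows:
\begin{align*}
\Y=\E:&\quad I_v\ne0,\text{ and }X_0,\dots,X_{n-2}\text{ give a basis of }
TM/\lambda;\\
\Y=\ED:&\quad X_0,\dots,X_{n-2}\text{ form a basis of }\lambda^\perp.
\end{align*}

\begin{proposition}\label{Pframe}
In both cases $U$ is nonempty, and there is an adapted rational invariant
frame of order $2$ that is regular on $U$.
\end{proposition}

\begin{proof}
Take $h_{ij}=\delta_{ij}$, and choose $H,W_i$ vanishing at $v=0$ so that
$\eta=dx^1+m_{ab}z^adz^b$. Here $m$ is any constant matrix with $m_{av}=0$.
At the origin,
\[
g=du\,dv+\sum(dx^i)^2,\qquad F_{ab}=m_{ab}-m_{ba},\qquad \p_aI=2m_{ax^1}.
\]
Given $F$, the symmetric part of the $(u,x)$-block of $m$ is still free. So
every pair $(\Phi,X)$ with $\Phi$ skew and
\begin{equation}\label{constraint}
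g(X,\p_v)=2F(\p_v,\p_{x^1})
\end{equation}
occurs. The metric is degenerate exactly when all $m_{vx^i}$ vanish, that is,
when $\Phi$ preserves $\lambda$.

Let $\Phi_0$ be the sum of the boost $\p_v\mapsto\p_v$, $\p_u\mapsto-\p_u$
and of infinitesimal rotations with speeds $1,2,\dots$ in the planes
$(x^1,x^2),(x^3,x^4),\dots$. Its complex eigenvalues are distinct, so it has
cyclic vectors both on $\lambda^\perp$ and on $TM/\lambda$.

For $\ED$, take $\Phi_0$ and a cyclic vector $X$ of $\lambda^\perp$. Both
sides of \eqref{constraint} vanish, and we get a point of $U$. For $\E$,
take $\Phi_0$ and a vector $X$ cyclic modulo $\lambda$. Perturb this pair so
that both sides of \eqref{constraint} are nonzero, and rescale $X$ to make
them equal. This again gives a point of $U$.

For $\E$ the frame is
\[
\nabla_1=X,\qquad \nabla_n=\frac{\p_v}{2I_v},\qquad
\nabla_{j+1}=X_j-2g(X_j,\nabla_n)X\quad(1\le j\le n-2).
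\]
The vector $\nabla_n$ is invariant because it is determined by
$\nabla_n\in\lambda$ and $g(X,\nabla_n)=\frac12$.

For $\ED$ put $\nabla_{j+2}=X_j$ for $0\le j\le n-3$. Since $X$ is also cyclic
on $\lambda^\perp/\lambda$, these vectors span a spacelike complement $S$ to
$\lambda$ in $\lambda^\perp$. Let $\nabla_n\neq0$ be the projection of
$X_{n-2}$ to $\lambda$ along $S$. Let $\nabla_1$ be the unique null vector in
$S^\perp$ with $g(\nabla_1,\nabla_n)=\frac12$. It is rational, since it equals
$Y-g(Y,Y)\nabla_n$ for any solution $Y$ of the linear equations $Y\perp S$,
$g(Y,\nabla_n)=\frac12$.
\end{proof}

\section{Counting the invariants}\label{S3}

\begin{theorem}\label{Tcount}
For $k\ge2$, every $\G$-orbit in $\Y^k$ that lies over $U$ has dimension
\[
d_k=(n-1)\binom{n+k}{n-1}+k+2.
\]
Generic orbits in $\E^1=\ED^1$ have codimension $1$.
\end{theorem}

\begin{proof}
The $(k+1)$-jets at $0$ of the fields \eqref{g} are parametrized by the
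$(k+1)$-jets of $\alpha^i,\beta,\gamma$, so they form a space of dimension
$d_k$. The orbit through $j^k_0g$ therefore has dimension
$d_k-\dim\mathfrak s$, where $\mathfrak s$ is the subspace given by
\[
\xi(0)=0,\qquad j^k_0(\Ll_\xi g)=0.
\]
An element of $\mathfrak s$ is determined by its linear part. Indeed, suppose
that its lowest nonzero homogeneous term has degree $r$, with
$2\le r\le k+1$. The terms of degree $r-1$ in $\Ll_\xi g$ show that this term
is a Killing field of the constant metric $g(0)$. But such fields are affine.

The flow of $\xi$ fixes $j^k_0g$. If $k\ge2$, it therefore fixes the frame of
Proposition \ref{Pframe} at $0$. The linear part of $\xi$ vanishes, and
$\mathfrak s=0$.

Let $k=1$ and $I\neq0$. The linear part of $\xi$ lies in the stabilizer of
$\lambda$ in $\mathfrak{so}(1,n-1)$, which has dimension $\binom{n-1}2+1$. It
also fixes the nonzero covector induced by $\eta$ on $\lambda^\perp/\lambda$,
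which imposes $n-3$ conditions. Thus $\dim\mathfrak s\le\binom{n-2}2+2$, and
the codimension of the orbit is at most
\[
\dim\E^1-d_1+\tbinom{n-2}2+2=1,\qquad\text{since }
\dim\E^1=n+(n^2-1)+n\tbinom{n-1}2 .
\]
It is at least $1$, because $I$ is an invariant with nonzero differential.
\end{proof}

For $k\ge2$ the codimension of a generic orbit is thus $\dim\Y^k-d_k$, where
\begin{align*}
\dim\E^k&=n+(n-1)\tbinom{n+k}{n}+\tbinom{n-1}2\tbinom{n+k-1}{n-1},\\
\dim\ED^k&=\dim\E^k-(n-2)\tbinom{n+k-2}{n}-\tbinom{n+k-3}{n}.
\end{align*}
The successive differences of these codimensions are the Hilbert functions
of \cite[\S3.3]{KS}. For $k=2$ and $n=3,4,5$ they are $4,14,34$ for $\E$,
and $3,12,31$ for $\ED$.

\section{Generating the invariants}\label{S4}

\subsection{A normal form}

\begin{lemma}\label{Lnormal}
Let $g$ be a metric \eqref{Kundt} and $e_1,\dots,e_n$ an adapted frame of
vector fields near $0$. There is $\varphi\in\G$ fixing $0$ such that the
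Taylor coefficients of $\varphi^*g$ at $0$ are universal polynomials in the
values at $0$ of $g_{ab}$, $c_{ab}^d$ and their iterated derivatives along
the frame.
\end{lemma}

\begin{proof}
Introduce coordinates $y$ by the map
\[
y\mapsto\exp(y^ne_n)\circ\dots\circ\exp(y^1e_1)(0),
\]
and write $\p_a=\p/\p y^a=\theta_a^de_d$. On the submanifold
$S_b=\{y^{b+1}=\dots=y^n=0\}$ we have $\p_b=e_b$. Restricting successively to
$S_n,S_{n-1},\dots$, we get for every function $f$
\begin{equation}\label{Taylor}
\p^\sigma f(0)=e_1^{\sigma_1}\cdots e_n^{\sigma_n}f\,(0).
\end{equation}
The definition of $\theta$ and the identity $[\p_a,\p_b]=0$ give
\[
\theta_a^d=\delta_a^d\ \text{ on }S_a,\qquad
\p_b\theta_a^d=c_{rb}^d\,\theta_a^r\ \text{ on }S_b\quad(a<b).
\]
For $\sigma\ne0$ let $b$ be the largest index with $\sigma_b>0$. If $b\le a$,
then $\p^\sigma\theta_a^d(0)=0$. If $b>a$, the second equation expresses
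$\p^\sigma\theta_a^d(0)$ through derivatives of $c$ and $\theta$ of lower
order. By induction and \eqref{Taylor}, the Taylor coefficients of $\theta$
are polynomials of the required kind. Hence so are those of
$g(\p_a,\p_b)=\theta_a^r\theta_b^sg_{rs}$.

It remains to restore the shape \eqref{Kundt}. The flows of $e_2,\dots,e_n$
preserve $u$, and the flow of $e_n$ also preserves $x$. Therefore
\[
u=C(y^1),\qquad x=A(y^1,\dots,y^{n-1}),\qquad v=V(y).
\]
The function $\rho=2g(\p_1,\p_n)$ equals $C'\,\p_nV$, and $\rho(0)=1$. Put
\[
t=\int_0^{y^n}\rho\,dy^n,\qquad\text{so that}\qquad
v=\frac{t}{C'(y^1)}+V(y^1,\dots,y^{n-1},0).
\]
The map $\varphi\colon(y^1,\dots,y^{n-1},t)\mapsto(u,x,v)$ has the form
\eqref{G}. The substitution $y^n\mapsto t$ has identity linear part, so the
Taylor coefficients of its inverse are polynomials in those of $\rho$. The
coefficients of $\varphi^*g$ are therefore again of the required kind.
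\end{proof}

\subsection{Invariants in general dimension}

\begin{theorem}\label{Tgen}
Let $n\ge3$, and let $\Y$ be $\E$ or $\ED$. The algebra $\A$ is generated by
the frame of Proposition \ref{Pframe} and its invariants $g_{ab},c_{ab}^d$.
If the derived invariants agree at two points of $\Y^\infty$ over $U$, then
the $k$-jets of these points are $\G$-equivalent for every $k$.

The same holds for any adapted rational invariant frame, on the set where it
is regular.
\end{theorem}

\begin{proof}
Let $p\in\Y^\infty_0$ be a point where the frame is regular. Evaluate the
frame on a metric that agrees with $p$ to a sufficiently high order, and
apply Lemma \ref{Lnormal}. This gives a point $N_k(p)\in\Y^k_0$ that is
$\G$-equivalent to the $k$-jet of $p$, and whose coordinates are fixed
polynomials in the derived invariants at $p$. The separation claim follows.

Let $f=P/Q$ be a rational invariant of order $k$, in lowest terms. An
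invertible affine map takes a fraction in lowest terms to another such
fraction. So each germ in $\G$ fixing $0$ multiplies $P$ and $Q$ by the same
nonzero constant (cf.\ \cite[Proposition 1]{KS2}). In particular,
$Q(N_k(p))\ne0$ whenever $Q(p)\ne0$, and
\begin{equation}\label{replace}
f=\frac{P\circ N_k}{Q\circ N_k}.
\end{equation}
This is a quotient of polynomials in the derived invariants. If $f\in\A$,
then $Q$ depends only on the $k_0$-jet. The denominator in \eqref{replace}
then involves only the finitely many derived invariants that occur in
$N_{k_0}$.
\end{proof}

For the frame of Proposition \ref{Pframe}, all derived invariants are regular
over $U$ and polynomial in the jet variables of order $>2$. In particular,
they belong to $\A$.

\subsection{Three-dimensional spacetimes}

Let $n=3$, and write $x,W,h$ without indices. Invariants are
\emph{horizontally independent} if they are functionally independent on a
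generic metric. If $f_1,f_2,f_3$ are such invariants and $E_1,E_2,E_3$ is a
rational invariant frame, the linear equations
\[
[E_a,E_b]f_s=c_{ab}^d\,E_df_s
\]
express the structure functions through derivatives of the $f_s$ (the
commutator trick, see \cite{HO}). The frames in \cite[\S\S4.4, 4.5]{KS} can be
described through $\eta$ as follows.

For $\E$, they are given by
\begin{gather*}
E_1\in\lambda,\quad E_1I=2I;\qquad
E_2\in\lambda^\perp,\quad \eta(E_2)=2,\quad E_2I=0;\\
E_3\in\ker F,\quad g(E_1,E_3)=-\tfrac12.
\end{gather*}
Then $g(E_2,E_2)=4/I$. We put $J_1=I\,g(E_3,E_3)$ and $J_2=2I\,g(E_2,E_3)$.

For $\ED$, assume that the 2-jet lies in $U$ and that $I\,H_{vv}\ne0$. Then
$\ker F$ is a line in $\lambda^\perp$ different from $\lambda$, and we set
\begin{gather*}
E_2\in\ker F,\quad\eta(E_2)=1;\qquad E_1=\frac{X}{\eta(X)}-E_2;\\
-g(E_1,E_3)=g(E_2,E_3)=g(E_3,E_3)=1/I.
\end{gather*}
Here $g(E_2,E_2)=1/I$, and $E_1\in\lambda$ is nonzero because $\Phi X\neq0$.
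The function $H_{vv}$ is invariant, since $\Phi\p_v=2H_{vv}\p_v$. Let $J$ be
any second-order rational invariant that depends on $H_{xx}$, for instance
$\op{Ric}(E_3,E_3)$ or the invariant $I_{2c}$ of \cite{KS}.

\begin{corollary}
For $n=3$, the algebra $\A$ is generated by $E_1,E_2,E_3$ together with
$I,J_1,J_2$ in the general case, and with $I,H_{vv},J$ in the degenerate case.
\end{corollary}

\begin{proof}
Both frames become adapted after reversing the order and multiplying $E_1$ by
$-1$ or $-I/2$, respectively. Their Gram matrices are rational in the listed
invariants. By Theorem \ref{Tgen} and the commutator trick, it suffices to
check horizontal independence.

For $h=1$, $W=\frac12v^2$, $H=u+\frac12xv^2$ we have $E_1=v\p_v$,
$E_2=\frac2v\p_x$ and $E_3=\frac1v(x\p_x-\p_u)-\p_v$. This gives the
independent functions $I=v^2$, $J_1=u+v+x^2$, $J_2=4x-v^2$.

On $\ED$, the invariants $I$ and $H_{vv}$ do not depend on $v$. For $h=1$,
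$W=xv$, $H=\frac12uv^2$ they equal $x^2$ and $u$, so they are independent.
The total $v$-derivative of $J$ is nonzero, since it depends on the free jet
variable $H_{xxv}$.
\end{proof}

\section{Conclusion}

Both the generation and the count follow from one adapted frame of order
two, and the set $U$ describes explicitly where they hold. Formula
\eqref{replace} is also a procedure for rewriting a given invariant through
the generators. As in \cite{KS}, the results concern generic jets. Special
subclasses, such as Kundt waves, lie outside $U$ and need their own frames.
We have not rederived the coordinate formulas for the individual invariants
in dimensions 3 and 4 listed in \cite{KS}, as the theorems above do not need
them.

\appendix
\section{Other invariant frames}

The general scheme in \cite[\S4.1]{KS} allows frames that are not adapted,
such as the frame dual to the differentials of $n$ horizontally independent
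invariants. To reduce this case to Theorem \ref{Tgen}, we recover $\lambda$
rationally from the metric.

\begin{proposition}\label{Pany}
Every rational invariant frame, together with its invariants \eqref{gens},
generates $\A$.
\end{proposition}

\begin{proof}
Let $L$ be the field of rational functions of the jet variables, $\bar L$ its
algebraic closure, and $K\subset L$ the subfield generated by the derived
invariants. Let $\DD$ be the Levi-Civita connection and $R$ its curvature. By
the Koszul formula, the frame components of all $\DD^jR$ lie in $K$. Consider
the following conditions on a nonzero null vector $\xi$ over $\bar L$:
\begin{equation}\label{line}
(\DD^j_{\xi,\dots,\xi}R)(\xi,Y,\xi,Y)=0\quad
\text{for all }j\ge0\text{ and all }Y\perp\xi.
\end{equation}
By \eqref{Hess}, $\DD_Y\p_v=\frac12\eta(Y)\p_v$ for $Y\in\lambda^\perp$. So
$\p_v$ is geodesic and $R(\p_v,Y,\p_v,Y)=0$. Differentiating along $\p_v$ with
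$Y$ parallel shows that $\p_v$ satisfies \eqref{line}.

Suppose that $\xi\notin\lambda$ is another solution. There is $Y\perp\xi$
outside $\langle\xi,\p_v\rangle$, since otherwise $n=3$ and this plane would
be totally null. Choose linear functions $\phi,\psi$ of $(u,x)$ with
$\phi(\xi)=\psi(Y)=1$ and $\phi(Y)=\psi(\xi)=0$. For large $j$, all these data
are algebraic over the jet variables of order $\le j+1$. The left side of
\eqref{line} is affine in the jet variables of order $j+2$, and these are
algebraically independent over the lower ones. Hence its linear part
\[
\pm\tfrac12\,\p_\xi^j\bigl(\p_\xi^2g_{YY}-2\p_\xi\p_Yg_{\xi Y}
+\p_Y^2g_{\xi\xi}\bigr)
\]
vanishes identically. But the variation $\delta g=\phi^{j+2}d\psi^2$ is
allowed in both classes, and gives the value $\pm\frac12(j+2)!$. This is a
contradiction.

Thus $\lambda$ is the only line of solutions. Written in the frame, it is
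stable under $\op{Aut}(\bar L/K)$, whose fixed field is $K$. So it is spanned
by a $K$-linear combination of the $\nabla_a$. Linear algebra over $K$ now
gives an adapted frame whose derived invariants lie in $K$, and Theorem
\ref{Tgen} applies.
\end{proof}

In \cite[\S4.2]{KS} the frames come from the traces
$\tau_s=\op{Tr}(\op{Ric}^s)$. For $\E$ one takes the frame dual to
$d\tau_1,\dots,d\tau_n$. For $\ED$ one completes the gradients of $n-1$ traces
by a null vector. The next statement shows that these are frames, so
Proposition \ref{Pany} applies to them.

\begin{proposition}
On $\E$, the invariants $\tau_1,\dots,\tau_n$ are horizontally independent.
On $\ED$, the gradients of $\tau_1,\dots,\tau_{n-1}$ generically form a basis
of $\lambda^\perp$.
\end{proposition}

\begin{proof}
Let $h_{ij}=\delta_{ij}$ and $\omega=H\,du+W_i\,dx^i=O(|z|^2)$. Modulo
$O(|z|^2)$ the Ricci tensor equals its linearization at the flat metric:
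\begin{gather*}
R_{vv}=0,\qquad R_{vi}=\tfrac12(W_i)_{vv},\qquad
R_{ij}=\tfrac12\bigl((W_i)_{x^jv}+(W_j)_{x^iv}\bigr),\\
R_{uv}=H_{vv}+\tfrac14\textstyle\sum(W_i)_{x^iv},\qquad
R_{ui}=H_{x^iv}+\dots,\qquad
R_{uu}=-\tfrac12\textstyle\sum H_{x^ix^i}+\dots,
\end{gather*}
where the omitted terms involve only $W$.

\emph{General metrics.} By these formulas, a quadratic $\omega$ can produce
any $\op{Ric}(0)$ with $R_{vv}=0$. A symmetric form taking both signs on the
null cone vanishes on a null vector, so it is Lorentz conjugate to one with
$R_{vv}=0$. Such forms make up an open set, and on all symmetric forms the map
$\tau=(\tau_1,\dots,\tau_n)$ has generic rank $n$. By Sard's theorem, the map
$T\colon\omega\mapsto\tau(0)$ on quadratic $\omega$ has a regular point
$\omega_0$.

Quadratic $\omega$ are spanned by the forms $\phi^2d\psi$, with $\phi$ linear
in $z$ and $\psi$ linear in $(u,x)$. Choose $n$ of them for which the vectors
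$t_a=d_{\omega_0}T(\phi_a^2d\psi_a)$ are independent. After a small
perturbation, the $\phi_a$ are independent too. For
$\omega=\omega_0+\frac13\sum\phi_a^3d\psi_a$, the differential of $\tau$ at
$z=0$ is $\sum t_a\,d\phi_a$, which has rank $n$.

\emph{Degenerate metrics.} We use the standard boost limit, cf.\
\cite{CHP,HHY}. Pull $g$ back by $(u,x,v)\mapsto(u_0+tu,\,x,\,v_0+v/t)$. As
$t\to0$, the result converges with all derivatives to a metric that does not
depend on $v_0$. Evaluating $\tau_s$ at $(0,x,0)$ shows that
$\tau_s(u_0,x,v_0)$ does not depend on $v_0$. Hence
$\op{grad}\tau_s\in\lambda^\perp$.

Now take $W_i=v\bigl(i\,x^i+\frac12(x^i)^2\bigr)$, with no summation, and
$H=\frac12(n+u)v^2$. Modulo $O(|z|^2)$ the Ricci operator is triangular. Its
eigenvalues are $\mu_i=i+x^i$ and the double eigenvalue
$\mu_0=2(n+u)+\frac12\sum\mu_i$. These $n-1$ functions have distinct values
and independent differentials at $0$. The Vandermonde determinant then shows
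that $d\tau_1,\dots,d\tau_{n-1}$ are independent at $0$.
\end{proof}

\end{document}
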